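\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sL}{\mathcal L}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf A Short Proof of the Discrete Approximation Theorem
for Symmetric Jump Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Kim and Kumagai gave conditions under which symmetric Markov chains on
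graphs approximating a metric measure space converge, in the Skorohod topology,
to a symmetric jump process. We give a short, self-contained proof of their
theorem. The two energy inequalities that identify the limit turn out to imply
Aldous's tightness condition as well, so no martingale decomposition or time
reversal is needed. The proof does not require the limit to be conservative,
and it uses fewer bounds on the jump rates.
\end{abstract}

\section{Introduction}

Let $X$ be a symmetric pure jump process on a metric measure space $M$, and let
$V_k\subset M$ be graphs of mesh about $1/k$. There are two basic questions.
\begin{description}
\item[(Q1)] Is the law of $X$ a limit of laws of symmetric Markov chains on $V_k$?
\item[(Q2)] Given such chains $X^{(k)}$, which conditions on their conductances
make them converge to $X$?
\end{description}

Early answers on $\bR^d$ rest on a priori H\"older estimates; see \cite{SZ} for
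diffusions and \cite{HK,BKK} for jump processes. Chen, Kim and Kumagai \cite{CKK}
showed that such estimates are unnecessary when the initial distribution has a
density. Their main theorem \cite[Theorem 5.3]{CKK} answers {\bf (Q2)} under
conditions {\bf (A1)}--{\bf (A4)}, or under a starred variant of them, and its
companion \cite[Theorem 5.4]{CKK} answers {\bf (Q1)}. (All references to the
contents of \cite{CKK} are to the arXiv version dated August 31, 2010.)
Non-symmetric jump processes on $\bR^d$ were treated later in \cite{MSS}.

The proof in \cite{CKK} has two independent halves. Tightness is obtained,
following \cite{BC}, from the Lyons--Zheng forward--backward martingale
decomposition, time reversal and limit theorems for semimartingales, with a
separate argument for the lifetimes. The limit is identified through Mosco
convergence on varying Hilbert spaces; under {\bf (A4)}, the lower bound comes
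from a Banach--Saks argument.

In this paper we deduce both halves from the same two inequalities, called
{\bf (M1)} and {\bf (M2)} below. The key is the spectral inequality
\[
\sE^{(k)}\big(P^{(k)}_tu-u\big)\le \sE^{(k)}(u)-\sE^{(k)}\big(P^{(k)}_tu\big)
\]
for the energy and the semigroup of $X^{(k)}$. If $u$ is the restriction to $V_k$
of a Lipschitz function and $t=t_k\to0$, then {\bf (M1)} and {\bf (M2)} force the
right side to zero. A function of small energy norm is small at every bounded
stopping time, and Aldous's condition follows. The second half also becomes
shorter. By scaling, {\bf (A4)}(ii) is an exact monotonicity, which replaces the
Banach--Saks argument, and the semigroups are handled by a direct computation in
one Hilbert space.

We obtain the main theorem of \cite{CKK} under both sets of hypotheses
(Theorem \ref{t:main}), and then the answer to {\bf (Q1)} (Theorem \ref{t:appr}).
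Conservativeness of $X$ and the second part of {\bf (A1)} are never used, and in
the starred case {\bf (A1)} is not used at all. No result of \cite{CKK} is
assumed. Besides Aldous's criterion, we need only textbook facts on Hilbert
spaces, martingales and the Hunt process of a regular Dirichlet form \cite{FOT}.

The individual tools are known. Lemma \ref{l:stop} is classical potential
theory (compare \cite[Lemma 5.1.1]{FOT}), and a bound of this kind gives
tightness of additive functionals in \cite{KV}. Excessive functions are used in
\cite{MRZ} to prove tightness of chains built from the resolvent of the limit.
The joint use of $g$ and $g^2$ in Proposition \ref{p:aldous} is as in
\cite[Theorem 3.9.4]{EK}. Chen and Yu \cite{CY} recently combined Mosco
convergence with a criterion of Aldous for time-changed random walks, using that
the stopped walks are martingales. Proposition \ref{p:semi} is a case of Mosco's
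theorem \cite{M}, as extended in \cite{KS,Kim}; we prove it by the usual
variational method and the polynomial approximation of
\cite[Theorem VIII.20]{RS}. The truncated forms, the splitting in
Lemma \ref{l:upper} and the use of truncated generators in Lemma \ref{l:lowerstar}
come from \cite{CKK}. What we add is the passage from {\bf (M1)}--{\bf (M2)} to
tightness, the scaling argument of Lemma \ref{l:lower}, and a direct proof of
Theorem \ref{t:appr}.

Section 2 describes the setting. Tightness is proved in Section 3. Section 4
treats the semigroups and derives {\bf (M1)}--{\bf (M2)} from the hypotheses of
\cite{CKK}. The convergence theorems are in Section 5.

We write $C_c^+(M)$ for the nonnegative continuous functions of compact support
and $\Lip_c(M)$ for the Lipschitz functions of compact support. The inner product
and norm of $L^2:=L^2(M,m)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$. For
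a form $\sE$ we put $\sE(u):=\sE(u,u)$ and $\sE_1:=\sE+\langle\cdot,\cdot\rangle$.
Also $\nabla u(z,w):=u(z)-u(w)$. Constants $c$ may vary but do not depend on $k$.

\section{Discrete approximation of the space and the form}

Let $(M,\rho)$ be a geodesic metric space whose closed balls are compact. Let $m$
be a Radon measure for which the volumes $V(x,r):=m(B(x,r))$ of open balls
satisfy $0<V(x,2r)\le c_1V(x,r)$. Fix $x_0\in M$ and put $B_n:=B(x_0,n)$. Functions
on $M$ are extended by zero to the one-point compactification
$M_\partial=M\cup\{\partial\}$.

Let $k$ run through an infinite set of positive integers. For each $k$ we are
given a connected graph with vertex set $V_k\subset M$ and graph distance $\rho_k$,
and Borel cells $U_k(x)\ni x$, $x\in V_k$, that cover $M$ and overlap in null sets.
With $m_k(x):=m(U_k(x))$, we assume that for $x,y\in V_k$,
\begin{equation}\label{e:graph}
\frac{C_1}k\rho_k(x,y)\le\rho(x,y)\le\frac{C_2}k\rho_k(x,y),\quad
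\operatorname{diam}U_k(x)\le\frac{C_3}k,\quad V(x,1/k)\le C_4\,m_k(x).
\end{equation}
All this is part of the standing assumptions {\bf (MMS.1)}--{\bf (MMS.3)} and
{\bf (AG.1)}--{\bf (AG.3)} of \cite{CKK}. Note that a bounded set meets only
finitely many cells. After removing null sets we may take the cells to be
disjoint. Let $p_kz$ be the vertex whose cell contains $z$.

We identify $L^2(V_k,m_k)$ with the closed subspace $H_k\subset L^2$ of functions
that are constant on cells. The orthogonal projection $\pi_k$ onto $H_k$ is
averaging over cells. For $f\in C_c(M)$, the restriction of $f$ to $V_k$ is
identified with $S_kf:=f\circ p_k$. Clearly $S_kf\to f$ uniformly and in $L^2$, and
therefore $\pi_k\to I$ strongly.

The following geometric fact is needed only in Lemma \ref{l:upper}.

\begin{lemma}\label{l:cell}
For all large $k$ and all $x,y\in V_k$,
\[
\rho(x,y)^2m_k(x)m_k(y)\le c\int_{U_k(x)}\int_{U_k(y)}\rho(z,w)^2\,m(dw)m(dz).
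\]
\end{lemma}

\begin{proof}
We may assume that $M$ is not a point. If $4r<\operatorname{diam}M$, every $z$ has a
point $z'$ at distance $2r$. The balls $B(z,r)$ and $B(z',r)$ are disjoint subsets
of $B(z,3r)$, and $V(z,r)\le V(z',4r)\le c_1^2V(z',r)$. Hence
$V(z,r)\le\theta V(z,3r)$ with $\theta:=(1+c_1^{-2})^{-1}<1$. So if $k$ is large and
$B(z,3^{-l}/k)$ meets $U_k(y)$, then
\[
V(z,3^{-l}/k)\le\theta^lV(z,1/k)\le\theta^lV(y,(C_3+2)/k)\le c\,\theta^lm_k(y).
\]
Fix $l$ with $c\,\theta^l\le1/2$. For every $z$, at least half of the mass of
$U_k(y)$ is then outside $B(z,3^{-l}/k)$. Thus the mean of $\rho^2$ over
$U_k(x)\times U_k(y)$ is at least $9^{-l}k^{-2}/2$. Now average the inequality
$\rho(x,y)^2\le2\rho(z,w)^2+8C_3^2k^{-2}$ over this set.
\end{proof}

Let $\sC^{(k)}(x,y)=\sC^{(k)}(y,x)\ge0$ be conductances on $V_k$. As in \cite{CKK},
the jump rates are finite:
\begin{equation}\label{e:rate}
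\sum_{y\in V_k}\sC^{(k)}(x,y)m_k(y)<\infty\qquad\hbox{for each }x\in V_k.
\end{equation}
Put
\[
J_k(dz,dw):=\sC^{(k)}(p_kz,p_kw)\,m(dz)m(dw),\qquad
\sE^{(k)}(u,v):=\frac12\int\nabla u\,\nabla v\,dJ_k .
\]
Let $\sF^{(k)}\subset H_k$ be the $\sE^{(k)}_1$-closure of the finitely supported
functions on $V_k$. Then $(\sE^{(k)},\sF^{(k)})$ is a regular Dirichlet form. Its
Hunt process $X^{(k)}$ jumps from $x$ to $y$ at rate $\sC^{(k)}(x,y)m_k(y)$ and is
sent to $\partial$ if it explodes. In \cite{CKK} the chain is introduced as the Hunt
process of a regular form with domain $\{u\in H_k:\sE^{(k)}(u)<\infty\}$.
Regularity means exactly that this domain equals $\sF^{(k)}$, so the chain is the
same; see also Remark \ref{r:last}(ii).

The limit is described by a kernel $j(x,dy)$ with $j(x,\{x\})=0$. Put
\[
J(dx,dy):=j(x,dy)m(dx),\qquad \sE(u,v):=\frac12\int\nabla u\,\nabla v\,dJ,
\]
and $\sF:=\{u\in L^2:\sE(u)<\infty\}$. We keep the labels of \cite{CKK}. The
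next two conditions are assumed throughout.
\begin{description}
\item[(A2)] $J$ is symmetric, and
$\sup_{x\in K}\int(\rho(x,y)\wedge1)^2j(x,dy)<\infty$ for each compact $K$.
\item[(A3)] $\Lip_c(M)$, which lies in $\sF$ by {\bf (A2)}, is $\sE_1$-dense in $\sF$.
\end{description}
By Fatou's lemma $(\sE,\sF)$ is closed, so it is a regular Dirichlet form. Let $X$
be its Hunt process, $P_t$ its semigroup and $G:=\int_0^\infty e^{-t}P_t\,dt$, so that
$\sE_1(Gh,v)=\langle h,v\rangle$ for $v\in\sF$. Define $P^{(k)}_t$ and $G^{(k)}$ on
$H_k$ in the same way. For $\varphi\in C_c^+(M)$, consider the finite measures
\[
\bP^{(k)}_\varphi:=\sum_{x\in V_k}\varphi(x)m_k(x)\,\bP^{(k)}_x,\qquad
\bP_\varphi:=\int_M\varphi(x)\,\bP_x\,m(dx).
\]

The proof runs through two inequalities. They are Mosco's conditions, with
$S_kf$ prescribed as the recovery sequence.
\begin{description}
\item[(M1)] If $u_k\in H_k$ and $u_k\to u$ weakly in $L^2$, then
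$\liminf_k\sE^{(k)}(u_k)\ge\sE(u)$.
\item[(M2)] If $f\in\Lip_c(M)$, then $\limsup_k\sE^{(k)}(S_kf)\le\sE(f)$.
\end{description}
Condition {\bf (M1)} passes to subsequences: fill in the missing terms with $\pi_ku$.

\section{Tightness}

\begin{lemma}\label{l:stop}
If $u\in\sF^{(k)}$, $\varphi\in C_c^+(M)$ and $\tau\le T$ is a stopping time of
$X^{(k)}$, then
\[
\bE^{(k)}_\varphi\big|u(X^{(k)}_\tau)\big|\le e^T\,\|S_k\varphi\|_2\;\sE^{(k)}_1(u)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $v$ minimize $\sE^{(k)}_1$ on the closed convex set $\{v\in\sF^{(k)}:v\ge|u|\}$.
Then $\|v\|_2^2\le\sE^{(k)}_1(|u|)\le\sE^{(k)}_1(u)$, and $\sE^{(k)}_1(v,w)\ge0$ for
every nonnegative $w\in\sF^{(k)}$. For $x\in V_k$ and $t>0$, the choice
\[
w=\int_0^te^{-s}P^{(k)}_s\1_x\,ds=G^{(k)}\big(\1_x-e^{-t}P^{(k)}_t\1_x\big)
\]
gives $v(x)\ge e^{-t}P^{(k)}_tv(x)$. Hence $e^{-t}v(X^{(k)}_t)$ is a nonnegative
right continuous supermartingale. By optional stopping,
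$\bE^{(k)}_\varphi|u(X^{(k)}_\tau)|\le e^T\langle S_k\varphi,v\rangle
\le e^T\|S_k\varphi\|_2\|v\|_2$.
\end{proof}

\begin{lemma}\label{l:key}
Assume {\bf (M1)}--{\bf (M2)}. If $f\in\Lip_c(M)$ and $0<t_k\to0$, then
$\Delta_kf:=P^{(k)}_{t_k}S_kf-S_kf$ satisfies $\sE^{(k)}_1(\Delta_kf)\to0$.
\end{lemma}

\begin{proof}
For $s\ge0$ we have $(1-e^{-s})^2\le s$ and $(1-e^{-s})^2\le1-e^{-2s}$. By the
spectral theorem,
\[
\|\Delta_kf\|_2^2\le t_k\,\sE^{(k)}(S_kf),\qquad
\sE^{(k)}(\Delta_kf)\le\sE^{(k)}(S_kf)-\sE^{(k)}\big(P^{(k)}_{t_k}S_kf\big).
\]
The first inequality and {\bf (M2)} give $\|\Delta_kf\|_2\to0$, so
$P^{(k)}_{t_k}S_kf\to f$ in $L^2$. The second, with {\bf (M2)} and {\bf (M1)}, then
gives $\limsup_k\sE^{(k)}(\Delta_kf)\le\sE(f)-\sE(f)=0$.
\end{proof}

Let $\{a_i\}$ be dense in $M$ and put $g_i:=(1-\rho(\cdot,a_i))^+\in\Lip_c(M)$. These
functions separate the points of the compact space $M_\partial$, so its topology is
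induced by the metric
\[
d(z,w):=\sum_{i\ge1}2^{-i}|g_i(z)-g_i(w)|.
\]
We can now verify Aldous's tightness condition.

\begin{proposition}\label{p:aldous}
Assume {\bf (M1)}--{\bf (M2)}. If $\varphi\in C_c^+(M)$, $\tau_k\le T$ are stopping
times of $X^{(k)}$ and $0<t_k\to0$, then
$\bE^{(k)}_\varphi\,d\big(X^{(k)}_{\tau_k},X^{(k)}_{\tau_k+t_k}\big)\to0$.
\end{proposition}

\begin{proof}
Let $g\in\Lip_c(M)$; then $g^2\in\Lip_c(M)$ too. By the strong Markov property,
\[
\bE^{(k)}_\varphi\Big[\big(g(X^{(k)}_{\tau_k+t_k})-g(X^{(k)}_{\tau_k})\big)^2\Big]
=\bE^{(k)}_\varphi\Big[\big(\Delta_k(g^2)-2g\,\Delta_kg\big)(X^{(k)}_{\tau_k})\Big],
\]
and this tends to $0$ by Lemmas \ref{l:stop} and \ref{l:key}. Apply this to each
$g_i$. Since $0\le g_i\le1$ and the total masses of $\bP^{(k)}_\varphi$ are bounded,
the claim follows.
\end{proof}

\section{Semigroup convergence}

\begin{proposition}\label{p:semi}
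Assume {\bf (M1)}--{\bf (M2)}. Then $P^{(k)}_t\pi_k\to P_t$ strongly in $L^2$ for
each $t\ge0$.
\end{proposition}

\begin{proof}
Fix $h\in L^2$ and put $u_k:=G^{(k)}\pi_kh$ and $u:=Gh$. The functionals
$I_k(v):=\sE^{(k)}_1(v)-2\langle h,v\rangle$ and $I(v):=\sE_1(v)-2\langle h,v\rangle$
satisfy
\[
I_k(v)-I_k(u_k)=\sE^{(k)}_1(v-u_k)\quad(v\in\sF^{(k)}),\qquad
I(v)-I(u)=\sE_1(v-u)\quad(v\in\sF).
\]
Since $\|u_k\|_2\le\|h\|_2$, weak compactness and {\bf (M1)} give
$\liminf_kI_k(u_k)\ge\min I=I(u)$. So by {\bf (M2)}, for $f\in\Lip_c(M)$,
\[
\limsup_k\|S_kf-u_k\|_2^2\le\limsup_k\big(I_k(S_kf)-I_k(u_k)\big)
\le I(f)-I(u)=\sE_1(f-u).
\]
Thus $\limsup_k\|u_k-u\|_2\le2\sE_1(f-u)^{1/2}$, which is arbitrarily small by
{\bf (A3)}.

We have shown that $G^{(k)}\pi_k\to G$ strongly. These operators are self-adjoint
with spectrum in $[0,1]$, so $\psi(G^{(k)}\pi_k)\to\psi(G)$ strongly for polynomials
$\psi$, and hence for all $\psi\in C[0,1]$. For $t>0$ take $\psi(r)=e^{t-t/r}$,
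$\psi(0)=0$; then $\psi(G^{(k)}\pi_k)=P^{(k)}_t\pi_k$ and $\psi(G)=P_t$. The case $t=0$
is the strong convergence of $\pi_k$.
\end{proof}

\subsection{Mosco convergence}

We now derive {\bf (M1)}--{\bf (M2)} from the hypotheses of \cite{CKK}. Let
\[
D_{n,\delta}:=\{(z,w)\in B_n\times B_n:\rho(z,w)>\delta\},
\]
and define $\sE_{n,\delta}$ and $\sE^{(k)}_{n,\delta}$ on $L^2$ by restricting $J$ and
$J_k$ to $D_{n,\delta}$. By symmetry,
\begin{equation}\label{e:bdd}
\sE_{n,\delta}(u)\le2\|u\|_2^2\,\sup_{z\in B_n}j\big(z,\{w:\rho(z,w)>\delta\}\big).
\end{equation}
So by {\bf (A2)} the convex functional $\sE_{n,\delta}$ is continuous on $L^2$, and
hence weakly lower semicontinuous. Also $\sE_{n,\delta}(u)\uparrow\sE(u)$ as
$n\uparrow\infty$ and $\delta\downarrow0$. Thus {\bf (M1)} holds as soon as, for all
large $n$ and small $\delta$,
\begin{equation}\label{e:goal}
\liminf_k\sE^{(k)}(u_k)\ge\sE_{n,\delta}(u)\qquad
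\hbox{whenever }H_k\ni u_k\to u\hbox{ weakly}.
\end{equation}

The first set of hypotheses is the following. Part (ii) of {\bf (A1)} is listed
only for comparison.
\begin{description}
\item[(A1)] For some $k_0$ and every $n\ge1$,

(i) $\displaystyle\sup_{k\ge k_0}\ \sup_{x\in V_k\cap\overline B_n}\ \sum_{y\in V_k}
\Big(\frac{\rho_k(x,y)}k\wedge1\Big)^2\sC^{(k)}(x,y)m_k(y)<\infty$;

(ii) $\displaystyle\sup_{k\ge k_0}\ \sup_{x\in V_k\setminus B_{n+2}}\
\sum_{y\in V_k\cap B_n}\sC^{(k)}(x,y)m_k(y)<\infty$.

\item[(A4)] (i) For each compact $K$,
\[
\lim_{\eta\to0}\limsup_k\int_{K^2\cap\{\rho\le\eta\}}\rho^2\,dJ_k=0,\qquad
\lim_{n\to\infty}\limsup_kJ_k(K\times B_n^c)=0.
\]

(ii) Given $\eps>0$, there is $N$ such that
$\sE^{(k)}(\pi_kv)^{1/2}\le\sE^{(i)}(v)^{1/2}+\eps$ whenever $k\ge i\ge N$ and $v\in H_i$.

(iii) If $n$ is large and $\delta$ is small, then
$\sE^{(k)}_{n,\delta}(f)\to\sE_{n,\delta}(f)$ for all $f\in\Lip_c(M)$.
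\end{description}

\begin{lemma}\label{l:upper}
Conditions {\bf (A4)}{\rm (i)} and {\rm (iii)} imply {\bf (M2)}.
\end{lemma}

\begin{proof}
Let $f\in\Lip_c(M)$. Let $K$ and $K'$ be the closed neighborhoods of its support
of radii $2$ and $3$. Take $n$ large, with $K\subset B_n$, and $\delta<1$ small. For
large $k$,
\[
\sE^{(k)}(S_kf)\le\sE^{(k)}_{n,\delta}(S_kf)+\|f\|_\infty^2J_k(K\times B_n^c)
+c\int_{K^2\cap\{\rho\le\delta\}}\rho(p_kz,p_kw)^2J_k(dz,dw),
\]
where $c$ depends only on $f$. The density of $J_k$ is constant on products of
cells. So by Lemma \ref{l:cell}, for large $k$ the last term is at most
$c\int_{(K')^2\cap\{\rho\le2\delta\}}\rho^2dJ_k$, with $c$ independent of $\delta$. In
view of {\bf (A4)}(i), it remains to show that
$\sE^{(k)}_{n,\delta}(S_kf)\to\sE_{n,\delta}(f)$, which is at most $\sE(f)$.

Since $S_kf\to f$ uniformly, this follows from {\bf (A4)}(iii) once
$J_k(D_{n,\delta})$ is bounded in $k$. Cover $B_n$ by finitely many balls
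$B(b_i,\delta/3)$ and put $h_i:=(\delta-\rho(\cdot,b_i))^+$. At each point of
$D_{n,\delta}$ some $\nabla h_i$ is at least $\delta/3$. Hence
$J_k(D_{n,\delta})\le18\delta^{-2}\sum_i\sE^{(k)}_{n,\delta}(h_i)$, which is bounded by
{\bf (A4)}(iii).
\end{proof}

\begin{lemma}\label{l:lower}
Conditions {\bf (A1)}{\rm (i)} and {\bf (A4)}{\rm (ii)--(iii)} imply {\bf (M1)}.
\end{lemma}

\begin{proof}
Take $\eps=1$ in {\bf (A4)}(ii), replace $v$ by $\lambda v$, divide by $\lambda$ and let
$\lambda\to\infty$. This gives
\[
\sE^{(k)}(\pi_kv)\le\sE^{(i)}(v)\qquad\hbox{for }k\ge i\ge N,\ v\in H_i.
\]
Fix $n$ large and $\delta$ small. For large $k$ and $(z,w)\in D_{n,\delta}$ we have
$p_kz\in B_{n+1}$ and $\rho_k(p_kz,p_kw)/k\ge\delta/(2C_2)$. So, as in \eqref{e:bdd},
{\bf (A1)}(i) gives $\sE^{(k)}_{n,\delta}(u)\le c\|u\|_2^2$ on $L^2$. Thus the seminorms
$\sE^{(k)}_{n,\delta}(\cdot)^{1/2}$ are uniformly Lipschitz, and by {\bf (A4)}(iii)
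they converge to $\sE_{n,\delta}(\cdot)^{1/2}$ on a dense set. Since $\pi_kv\to v$,
\begin{equation}\label{e:dom}
\sE_{n,\delta}(v)=\lim_k\sE^{(k)}_{n,\delta}(\pi_kv)\le\sE^{(i)}(v)
\qquad\hbox{for }i\ge N,\ v\in H_i.
\end{equation}
Take $v=u_i$. The weak lower semicontinuity of $\sE_{n,\delta}$ now gives \eqref{e:goal}.
\end{proof}

\subsection{Mosco convergence under the starred conditions}

For $f\in\Lip_c(M)$ put
\[
\sL_{n,\delta}f(z):=\int\1_{D_{n,\delta}}(z,w)\,(f(w)-f(z))\,j(z,dw),
\]
and define $\sL^{(k)}_{n,\delta}f$ in the same way, with $\sC^{(k)}(p_kz,p_kw)m(dw)$ in
place of $j(z,dw)$. Both functions are bounded and vanish off $B_n$. By symmetry,
\begin{equation}\label{e:parts}
\sE_{n,\delta}(v,f)=-\langle v,\sL_{n,\delta}f\rangle,\qquad
\sE^{(k)}_{n,\delta}(v,f)=-\langle v,\sL^{(k)}_{n,\delta}f\rangle\qquad(v\in L^2).
\end{equation}
In the second set of hypotheses, $n$ is large and $\delta$ is small.
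\begin{description}
\item[(A3)$^*$] {\bf (A3)} holds, and $\sL_{n,\delta}f$ is continuous on $B_n$ for all
$f\in\Lip_c(M)$.
\item[(A4)$^*$] (i) {\bf (A4)}(i) holds.

(ii) $\|\sL^{(k)}_{n,\delta}f\|_2\to\|\sL_{n,\delta}f\|_2$ for all $f\in\Lip_c(M)$.

(iii) $\sE^{(k)}_{n,\delta}(f)\to\sE_{n,\delta}(f)$ for all bounded continuous $f$ on $B_n$.
\end{description}

\begin{lemma}\label{l:lowerstar}
Conditions {\bf (A3)}$^*$ and {\bf (A4)}$^*$ imply {\bf (M1)}.
\end{lemma}

\begin{proof}
Let $f\in\Lip_c(M)$ and $h:=\sL_{n,\delta}f$. By \eqref{e:parts}, {\bf (A3)}$^*$ and the
polarized form of {\bf (A4)}$^*$(iii),
$\langle h,\sL^{(k)}_{n,\delta}f\rangle\to\|h\|_2^2$. Together with {\bf (A4)}$^*$(ii),
this gives $\sL^{(k)}_{n,\delta}f\to h$ in $L^2$. So if $u_k\to u$ weakly, then by
\eqref{e:parts},
\[
\sE^{(k)}(u_k)\ge\sE^{(k)}_{n,\delta}(u_k)\ge
2\sE^{(k)}_{n,\delta}(u_k,f)-\sE^{(k)}_{n,\delta}(f)
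\longrightarrow2\sE_{n,\delta}(u,f)-\sE_{n,\delta}(f).
\]
Letting $f\to u$ in $L^2$ gives \eqref{e:goal}.
\end{proof}

\section{Weak convergence and discrete approximation}

\subsection{Weak convergence}

Spaces $\bD$ of right continuous paths with left limits carry the Skorohod
topology. We use Aldous's criterion \cite{A} in the following form
\cite[Theorems 16.10 and 16.11]{Ka}. Let $Y^k$ and $Y$ be random elements of
$\bD_S[0,\infty)$, where $(S,d)$ is a compact metric space. Suppose that the finite
dimensional distributions of $Y^k$ converge to those of $Y$. Suppose also that
$d(Y^k_{\tau_k},Y^k_{\tau_k+t_k})\to0$ in probability for all uniformly bounded
stopping times $\tau_k$ of $Y^k$ and all constants $0<t_k\to0$. Then $Y^k$ converges
to $Y$ in law in $\bD_S[0,\infty)$.

\begin{theorem}\label{t:general}
Assume {\bf (A2)}--{\bf (A3)} and {\bf (M1)}--{\bf (M2)}, and let
$\varphi\in C_c^+(M)$. Then the law of $X^{(k)}$ under $\bP^{(k)}_\varphi$ converges
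weakly to the law of $X$ under $\bP_\varphi$, in $\bD_{M_\partial}[0,\infty)$ and in
$\bD_{M_\partial}[0,T]$ for every $T>0$.
\end{theorem}

\begin{proof}
Let $0\le s_1<\dots<s_l$ and $f_1,\dots,f_l\in C_c(M)$. By the Markov property,
\[
\bE^{(k)}_\varphi\prod_{i=1}^lf_i(X^{(k)}_{s_i})
=\Big\langle S_k\varphi,\ P^{(k)}_{s_1}\Big(S_kf_1\cdot P^{(k)}_{s_2-s_1}
\big(S_kf_2\cdots P^{(k)}_{s_l-s_{l-1}}S_kf_l\big)\Big)\Big\rangle .
\]
The semigroups are contractions, and $S_kf\to f$ uniformly and in $L^2$ for
$f\in C_c(M)$. So by Proposition \ref{p:semi} the right side tends to
$\bE_\varphi\prod_if_i(X_{s_i})$. The total masses converge too:
$\int S_k\varphi\,dm\to\int\varphi\,dm$. Since $C_c(M)$ and the constants span a dense
subspace of $C(M_\partial)$, the finite dimensional distributions converge on
$M_\partial^{\,l}$.

We may assume $\varphi\ne0$ and normalize the measures. Proposition \ref{p:aldous}
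and Aldous's criterion then give convergence in $\bD_{M_\partial}[0,\infty)$.
Restriction to $[0,T]$ is continuous at every path that does not jump at $T$.
Almost every path of $X$ has this property, because a Hunt process is quasi-left
continuous.
\end{proof}

The next theorem contains the main theorem of \cite{CKK}. That result is the case
$T=1$, with all of {\bf (A1)} and the conservativeness of $X$ assumed in both
alternatives.

\begin{theorem}\label{t:main}
Assume {\bf (A2)} and one of the following:
\begin{description}
\item[\rm (a)] {\bf (A1)}{\rm (i)}, {\bf (A3)} and {\bf (A4)};
\item[\rm (b)] {\bf (A3)}$^*$ and {\bf (A4)}$^*$.
\end{description}
Then for all $\varphi\in C_c^+(M)$ and $T>0$, the law of $X^{(k)}$ under
$\bP^{(k)}_\varphi$ converges weakly to the law of $X$ under $\bP_\varphi$ in the
Skorohod space $\bD_{M_\partial}[0,T]$.
\end{theorem}

\begin{proof}
Since {\bf (A4)}$^*$(iii) implies {\bf (A4)}(iii), Lemma \ref{l:upper} gives
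{\bf (M2)} in both cases. Lemma \ref{l:lower} or Lemma \ref{l:lowerstar} gives
{\bf (M1)}. Apply Theorem \ref{t:general}.
\end{proof}

Under these same hypotheses, \cite[Theorem 6.2]{CKK} gives convergence in the
weaker convergence-in-measure topology. Theorem \ref{t:main} therefore contains
that result as well.

\subsection{Discrete approximation}

Finally we answer {\bf (Q1)}, with the conductances of \cite[Theorem 5.4]{CKK}.
That theorem also assumes nested cells, a conservative limit, and a jump density
with bounds on its long jumps. None of these is needed here.

\begin{theorem}\label{t:appr}
Assume {\bf (A2)}--{\bf (A3)}, and for $x,y\in V_k$ let
\[
\sC^{(k)}(x,y):=\frac{J(U_k(x)\times U_k(y))}{m_k(x)m_k(y)}\quad
\hbox{if }\rho_k(x,y)\ge\frac{4C_3}{C_1},\qquad \sC^{(k)}(x,y):=0\quad\hbox{otherwise}.
\]
Then \eqref{e:rate} and the conclusion of Theorem \ref{t:general} hold.
\end{theorem}

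\begin{proof}
With $A_k:=\{(z,w):\rho_k(p_kz,p_kw)\ge4C_3/C_1\}$, we have
\[
\sE^{(k)}(u)=\frac12\int_{A_k}(\nabla u)^2\,dJ\qquad\hbox{for }u\in H_k.
\]
By \eqref{e:graph}, $\rho(z,w)\le c/k$ off $A_k$. So $D_{n,\delta}\subset A_k$ for large
$k$, and then $\sE^{(k)}\ge\sE_{n,\delta}$ on $H_k$. Weak lower semicontinuity gives
\eqref{e:goal}, and hence {\bf (M1)}.

On $A_k$, \eqref{e:graph} gives $\rho(z,w)\ge\rho(p_kz,p_kw)/2\ge2C_3/k$. With
{\bf (A2)} this proves \eqref{e:rate}. It also shows that for $f\in\Lip_c(M)$ there is
a compact set $K$ such that, for all $k$,
\[
\1_{A_k}(z,w)\,(\nabla S_kf(z,w))^2\le c\,(\rho(z,w)\wedge1)^2\,(\1_K(z)+\1_K(w)).
\]
The right side is $J$-integrable by {\bf (A2)}, and the left side tends to
$(\nabla f(z,w))^2$. Dominated convergence gives {\bf (M2)}.
\end{proof}

\begin{remark}\label{r:last}
We departed from the arXiv version of \cite{CKK} in two places, for the following
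reasons.

(i) There, Theorem \ref{t:appr} is deduced by checking {\bf (A1)} and {\bf (A4)}.
This is not possible in general. By \eqref{e:dom}, those conditions force
$\sE(v)\le\sE^{(i)}(v)$ for $v\in H_i$ and large $i$, so indicators of cells must lie
in $\sF$. For the rotationally symmetric $\alpha$-stable process on $\bR^d$ with
$1\le\alpha<2$, the indicator of a cube does not.

(ii) It is stated there, in Theorems 3.1 and 5.4, that $\sE^{(k)}$ is regular on the
domain $\{u\in H_k:\sE^{(k)}(u)<\infty\}$. The argument given is valid when
$\inf_xm_k(x)>0$: the functions $u-((-\eps)\vee u)\wedge\eps$ then have finite support,
and they tend to $u$ in $\sE^{(k)}_1$ as $\eps\to0$ by dominated convergence.
Otherwise the statement can fail, which is why we defined $\sF^{(k)}$ as a closure.

For an example, take $\bR^2$ with the doubling measure $(1+|z|)^{-3/2}dz$ and dyadic
squares as cells. Fix a large power $k$ of $2$ and a cell $Q$ of side $1/k$, and put
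$Q_i:=Q+(i/2,0)$ for $i\ge1$. Let $J$ have constant density and mass $2^i$ on the
product of the right half of $Q_i$ with the left half of $Q_{i+1}$, and likewise on
the transposed product, with no mass elsewhere. Then $\sE$ is a direct sum of
bounded forms on disjoint bounded sets, and the hypotheses of
\cite[Theorem 5.4]{CKK} hold. Here $\sE^{(k)}(u)=\sum_i2^i(u|_{Q_{i+1}}-u|_{Q_i})^2$. By
the Cauchy--Schwarz inequality, $(u|_{Q_1})^2\le\sE^{(k)}(u)$ for finitely supported
$u$, and hence on $\sF^{(k)}$. The indicator of $\bigcup_iQ_i$ lies in $H_k$ and has zero
energy, so it is not in $\sF^{(k)}$.
\end{remark}

\end{document}
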